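\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Components of dense random subgraphs of the hypercube: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Fix $p\in(0,\frac12)$, and keep each edge of the $d$-dimensional hypercube independently with probability $p$. McDiarmid, Scott and Withers estimated the number of components, the number of vertices outside the giant component and the size of the second largest component, with exponentially small failure probabilities.

We give a short proof of their theorem, based on a single sum over connected sets of vertices. The large sets in this sum are all handled at once, by applying Jensen's inequality to a random spanning tree.
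\end{abstract}

\section{Introduction}

Let $Q=Q^d$ be the hypercube: its vertex set is $V=\{0,1\}^d$, and its edges are the pairs at Hamming distance 1. Declare the edges \emph{open} independently with probability $p$, and \emph{closed} otherwise. Let $Q_p$ be the spanning subgraph formed by the open edges, and put $q=1-p$. We keep $p$ fixed and let $d\to\infty$. An event holds \emph{whp} if it fails with probability $o(1)$, and \emph{wvhp} (with very high probability) if it fails with probability $e^{-\Omega(d)}$.

Burtin~\cite{Bu} located the connectivity threshold of $Q_p$ at $p=\frac12$, and Erd\H{o}s and Spencer~\cite{ES} found the limiting probability of connectedness at that point. The components for $p<\frac12$ were studied by Weber~\cite{We}, and then in much greater detail by McDiarmid, Scott and Withers~\cite{MSW}.

The \emph{size} of a component is its number of vertices. Let $L_1\ge L_2$ be the sizes of the two largest components of $Q_p$, with $L_2=0$ if $Q_p$ is connected. Deleting one largest component leaves the \emph{fragment}, which has $Z=2^d-L_1$ vertices. Write $X$ for the number of components of $Q_p$ and $X_t$ for the number of size $t$, and put $\mu_t=\Ex[X_t]$. Thus $\mu_1=(2q)^d$. Finally, let
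\[ m=m_p=\lfloor 1/\log_2(1/q)\rfloor \]
be the largest integer $t$ with $2q^t\ge1$.

Weber proved that whp $Z\sim\mu_1$ and $L_2=m$. Our subject is the following strengthening, which is Theorem~1 of~\cite{MSW}.

\begin{theorem}\label{thm.main}
Fix $0<p<\frac12$.
\begin{enumerate}[(a)]
\item Let $Y$ count either the components or the vertices of the fragment, so that $Y=X-1$ or $Y=Z$. Then $\Ex[Y]=\mu_1(1+\Theta(dq^d))$, and for every fixed $\eps>0$, wvhp $|Y-\Ex[Y]|<\eps\sqrt{d\mu_1}$.
\item We have $L_2=m$ wvhp. Moreover, $|\Ex[L_2]-m|=e^{-\Omega(d)}$ and $\Var(L_2)=e^{-\Theta(d)}$.
\end{enumerate}
\end{theorem}

In~\cite{MSW}, part (a) is printed with $X$ in place of $X-1$. The shift does not affect the concentration statement. Nor does it affect the formula for the mean when $2q^2\ge1$, since then $\mu_1dq^d=d(2q^2)^d\to\infty$. When $2q^2<1$ the shift is a necessary correction: in that case $\mu_1dq^d\to0$, whereas the largest component alone gives $\Ex[X]-\mu_1\ge1-o(1)$.

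The proof in~\cite{MSW} has two strands. Components of bounded size are classified by how they sit in the cube, and their numbers are compared with Poisson variables by the Stein--Chen method. Larger components of the fragment are excluded by a separate argument, which joins nearby vertices of high degree by short paths, deduces that all such vertices lie in one component, and then shows that every large component contains one of them.

We replace both strands by elementary consequences of one estimate, Lemma~\ref{lem.sum}, for the expected number of connected sets whose boundary edges are all closed. We need no classification of components, no Poisson approximation, no connecting paths and no sprinkling.

Summing over connected sets with the help of an isoperimetric inequality is the classical approach near $p=\frac12$; see Bollob\'as~\cite[Theorem 14.3]{Bo}. Its difficulty lies in the large sets. Diskin and Krivelevich~\cite{DK} give a short proof that, for $p$ close to $\frac12$, whp the fragment consists of isolated vertices. They sum over the small sets, much as we do, and then merge the large components in a second round of exposure. Diskin and Geisler~\cite{DG} extend this approach to product graphs, and also use the product structure to count sets with small boundary.

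Our point is that the large sets are negligible in the sum itself, by a very short argument with spanning trees (Lemma~\ref{lem.tree}). The idea behind that lemma comes from elsewhere. Karger~\cite{Ka} counted cuts through their intersections with spanning trees, and Cen, Li and Panigrahi~\cite{CLP} use such counts in union bounds for network reliability. The inequality in the lemma is a special case of the convexity bound for partition functions due to Wainwright, Jaakkola and Willsky~\cite{WJW}. We prove everything that we use, apart from the inequalities of Markov, Chebyshev, Jensen and Chernoff.

\bigskip\noindent{\bf Notation}\smallskip

Throughout, $n=2^d$, logarithms are to base 2, and $d$ is large. Implicit constants may depend on $p$, $\eps$ and the fixed integer $t$. For $S\subseteq V$, let $\partial S$ be the set of edges of $Q$ with exactly one end in $S$. We call $S$ \emph{connected} if it induces a connected subgraph of $Q$. Put
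\[ \nu_t=d^{t-1}(2q^t)^d=\mu_1(dq^d)^{t-1}. \]
Since $2q>1$ and $2q^m\ge1>2q^{m+1}$, we have
\begin{equation}\label{eq.nu}
\nu_1=\mu_1=e^{\Omega(d)},\qquad \nu_m=\Omega(d),\qquad \nu_t=e^{-\Omega(d)}\ \text{ for fixed } t>m.
\end{equation}

\bigskip\noindent{\bf Plan of the paper}\smallskip

After the preliminaries in Section~\ref{sec.prelim}, we prove the main estimate in Section~\ref{sec.large}. We apply it to components of fixed size in Section~\ref{sec.small}, and deduce Theorem~\ref{thm.main} in Section~\ref{sec.proof}. Section~\ref{sec.end} has a few closing comments.

\section{Preliminary results}\label{sec.prelim}

\subsection{Sets and cuts in the hypercube}

We begin with two standard facts and their usual proofs. The first is a form of Harper's edge-isoperimetric inequality~\cite{Ha}.

\begin{lemma}\label{lem.std}
Let $1\le k\le n$.
\begin{enumerate}[(a)]
\item Every set $S\subseteq V$ of size $k$ has $|\partial S|\ge k\log(n/k)$.
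\item There are at most $n(4d)^{k-1}$ connected sets of size $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Use induction on $d$, the case $d=0$ being trivial. Suppose that $S$ has $a$ and $b$ vertices in two opposite facets, where $a\ge b$. At least $a-b$ edges of $\partial S$ run between these facets. Hence, omitting the second term if $b=0$,
\[ |\partial S|\ge a\log\frac n{2a}+b\log\frac n{2b}+a-b=k\log\frac nk+k\,h(b/k)-2b, \]
where $h$ is the binary entropy function. By concavity, $h(x)\ge2x$ on $[0,\frac12]$, and the result follows.

(b) A depth-first search of a connected set of size $k$ makes $k-1$ forward steps and $k-1$ backward steps. It is determined by its starting vertex, the pattern of forward and backward steps, and the coordinate changed at each forward step.
\end{proof}

The next lemma will take care of all large sets.

\begin{lemma}\label{lem.tree}
For $0<x<1$,
\[ \sum_{S\subseteq V}x^{|\partial S|}\le2\exp\big(nx^{d/2}\big). \]
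\end{lemma}

\begin{proof}
Let $T$ be the edge set of a uniformly random spanning tree of $Q$, and put $y=x^{d/2}$. As $Q$ is edge-transitive, each edge lies in $T$ with probability $(n-1)/(nd/2)\le2/d$. So by Jensen's inequality,
\[ x^{|\partial S|}=y^{2|\partial S|/d}\le y^{\Ex|T\cap\partial S|}\le\Ex\big[y^{|T\cap\partial S|}\big]. \]
For fixed $T$, the subset $T\cap\partial S$ of $T$ determines $S$ up to complementation. Summing over $S$ therefore gives at most $2(1+y)^{n-1}\le2e^{ny}$.
\end{proof}

\subsection{Sums of indicator variables}

Let $A_1,\dots,A_N$ be events, where $A_i$ is determined by the states of the edges in a set $E_i$. Write $i\sim j$ if $i\ne j$ and $E_i\cap E_j\ne\emptyset$. Let $W$ be the number of events that occur, and put
\[ \Delta_i=\sum_{j\sim i}\pr(A_i\cap A_j),\qquad \Delta=\sum_i\Delta_i. \]
For the second bound below we take the events one at a time, as in Boppana and Spencer's proof~\cite{BS} of Janson's inequality.

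\begin{lemma}\label{lem.ind}
We have $\Var(W)\le\Ex[W]+\Delta$ and $\pr(W=0)\le e^{-\Ex[W]}+\Delta$.
\end{lemma}

\begin{proof}
For the first bound, expand the variance as a sum of covariances. Only pairs with $i=j$ or $i\sim j$ contribute, and each gives at most $\pr(A_i\cap A_j)$.

For the second, let $b_i$ be the probability that none of $A_1,\dots,A_i$ occurs, so $b_0=1$. Let $F_i$ be the event that no $A_j$ with $j<i$ and $j\not\sim i$ occurs. Then $F_i$ is independent of $A_i$, and $\pr(F_i)\ge b_{i-1}$. On $A_i\cap F_i$, either $A_i$ is the first event in the list to occur, or some $A_j$ with $j\sim i$ occurs too. Thus
\[ \pr(A_i)\,b_{i-1}\le\pr(A_i\cap F_i)\le(b_{i-1}-b_i)+\Delta_i. \]
So $b_i\le e^{-\pr(A_i)}b_{i-1}+\Delta_i$, and iterating gives $b_N\le e^{-\Ex[W]}+\Delta$.
\end{proof}

\section{Large components in the fragment}\label{sec.large}

The probability that all edges of $\partial S$ are closed is $q^{|\partial S|}$. Our main estimate is a weighted sum of these probabilities.

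\begin{lemma}\label{lem.sum}
For each fixed $t\ge1$,
\[ \sum_{\substack{S\ \mathrm{connected}\\ t\le|S|\le n/2}}|S|^2q^{|\partial S|}=O(\nu_t). \]
\end{lemma}

\begin{proof}
We split the sum at size $K=nq^{d/5}$. Note that $K\ge n^{4/5}$, and that $\log(n/K)=\delta d$ for a constant $\delta>0$.

By Lemma~\ref{lem.std}, the sets of size $k$ contribute at most
\[ a_k=nk^2(4d)^{k-1}q^{k\log(n/k)}. \]
When $k$ is replaced by $k+1\le K$, the exponent of $q$ increases by
\[ \log\frac n{k+1}-k\log\Big(1+\frac1k\Big)\ge\delta d-2, \]
and so $a_{k+1}/a_k\le16d\,q^{\delta d-2}\le\frac12$. Hence the sets with $t\le|S|\le K$ contribute at most $2a_t=O(\nu_t)$.

If $K<|S|\le n/2$ then $|\partial S|\ge K$ by Lemma~\ref{lem.std}(a), so $q^{|\partial S|}\le q^{K/2}(\sqrt q)^{|\partial S|}$. By Lemma~\ref{lem.tree} with $x=\sqrt q$, these sets contribute at most
\[ 2n^2q^{K/2}\exp\big(nq^{d/4}\big). \]
Since $nq^{d/4}=o(K)$ and $K\ge2^{4d/5}$, this is $e^{-\Omega(K)}=o(\nu_t)$.
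\end{proof}

Let $R_t=\sum_{t\le k\le n/2}k^2X_k$. The vertex set of a component is connected and has closed boundary, so for fixed $t$ the lemma gives
\begin{equation}\label{eq.R}
\Ex[R_t]=O(\nu_t).
\end{equation}
Every component of the fragment has size at most $n/2$. In particular $Z\le R_1$, and by Markov's inequality
\begin{equation}\label{eq.giant}
\pr(L_1\le n/2)=\pr(Z\ge n/2)=O(\nu_1/n)=O(q^d).
\end{equation}

\section{Counting small components}\label{sec.small}

Lemma~\ref{lem.sum} also controls the dependence between small components, because two adjacent components together form a connected set with closed boundary.

\begin{lemma}\label{lem.small}
For each fixed $t\ge1$,
\[ \mu_t=\Theta(\nu_t),\qquad \Var(X_t)=O(\nu_t),\qquad \pr(X_t=0)\le e^{-\mu_t}+O(\nu_{2t}). \]
\end{lemma}

\begin{proof}
The upper bound on $\mu_t$ follows from~\eqref{eq.R}. For the lower bound, choose a vertex with even coordinate sum and $t-1$ of its neighbours. This gives $2^{d-1}\binom d{t-1}$ distinct sets, each of which is the vertex set of a component with probability at least $p^{t-1}q^{td}$.

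For each connected set $S$ of size $t$, let $A_S$ be the event that $S$ is the vertex set of a component. It is determined by the edges with at least one end in $S$. Suppose that $S\sim S'$, in the sense of Lemma~\ref{lem.ind}, and that $A_S$ and $A_{S'}$ both occur. Then $S$ and $S'$ are disjoint and joined by an edge of $Q$, so $U=S\cup S'$ is a connected set of size $2t$ with closed boundary. Each $U$ arises from at most $4^t$ ordered pairs, so Lemma~\ref{lem.sum} gives $\Delta=O(\nu_{2t})$. Since $\nu_{2t}=o(\nu_t)$, Lemma~\ref{lem.ind} yields the remaining two bounds.
\end{proof}

\section{Proof of Theorem~\ref{thm.main}}\label{sec.proof}

\begin{proof}[Proof of part (a)]
For either choice of $Y$,
\[ X_1+X_2-\mathbb I_{L_1\le2}\;\le\;X-1\;\le\;Y\;\le\;Z\;\le\;X_1+R_2. \]
Taking expectations and using~\eqref{eq.R} and~\eqref{eq.giant}, we get
\[ \mu_2-O(q^d)\le\Ex[Y]-\mu_1\le O(\nu_2). \]
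Here $\mu_2=\Theta(\nu_2)$, and $\nu_2=\mu_1dq^d$ is of larger order than $q^d$. Thus $\Ex[Y]=\mu_1(1+\Theta(dq^d))$.

For concentration, let $c_t=1$ if $Y=X-1$ and $c_t=t$ if $Y=Z$, and define $D$ by
\[ Y=X_1+\sum_{t=2}^m c_tX_t+D. \]
Then $D$ is the contribution to $Y$ of the fragment components of size greater than $m$, minus $c_{L_1}$ if $L_1\le m$. So $-m\le D\le R_{m+1}$, and $\Ex|D|=O(1)$ by~\eqref{eq.nu} and~\eqref{eq.R}. By Markov's inequality, wvhp $|D-\Ex[D]|<\sqrt{\mu_1}$.

For $2\le t\le m$, Chebyshev's inequality and Lemma~\ref{lem.small} give
\[ \pr\big(|X_t-\mu_t|\ge\sqrt{\mu_1}\big)=O(\nu_t/\mu_1)=O(dq^d). \]

It remains to consider $X_1$. In each of the two classes of the bipartition of $Q$, the number $B$ of isolated vertices of $Q_p$ has distribution $\Bin(n/2,q^d)$, with mean $\lambda=\mu_1/2$. Chernoff's inequality~\cite[(2.9)]{JLR} states that $\pr(|B-\lambda|\ge a)\le2e^{-a^2/(3\lambda)}$ for $0<a\le\lambda$. Applying it to both classes with $a=\frac\eps4\sqrt{d\mu_1}$, we obtain
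\[ \pr\big(|X_1-\mu_1|\ge\tfrac\eps2\sqrt{d\mu_1}\big)\le4e^{-\eps^2d/24}. \]
Altogether, wvhp $|Y-\Ex[Y]|\le\frac\eps2\sqrt{d\mu_1}+m^2\sqrt{\mu_1}<\eps\sqrt{d\mu_1}$.
\end{proof}

\begin{proof}[Proof of part (b)]
If $L_1>m$ and $X_m\ge1$, then $L_2\ge m$. So by~\eqref{eq.giant}, Lemma~\ref{lem.small} and~\eqref{eq.nu},
\[ \pr(L_2<m)\le O(q^d)+e^{-\Omega(\nu_m)}+O(\nu_{2m})=e^{-\Omega(d)}. \]
(This includes the borderline case $2q^m=1$, in which $m\ge2$ and $\nu_m=d^{m-1}$.) If $L_2>m$, then $(L_2-m)^2\le R_{m+1}$. Hence
\[ \Ex[(L_2-m)^2]\le m^2\,\pr(L_2<m)+\Ex[R_{m+1}]=e^{-\Omega(d)}. \]
As $L_2-m$ is an integer, the left side is an upper bound for each of $\pr(L_2\ne m)$, $|\Ex[L_2]-m|$ and $\Var(L_2)$.

To bound the variance from below, fix two vertex-disjoint paths in $Q$, each with $m+1$ vertices. Both are components of $Q_p$ with probability at least $p^{2m}q^{2(m+1)d}$, and in that case $L_2>m$. So, if $L_2'$ is an independent copy of $L_2$,
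\[ \Var(L_2)=\tfrac12\Ex[(L_2-L_2')^2]\ge\pr(L_2=m)\,\pr(L_2>m)\ge e^{-O(d)}. \qedhere \]
\end{proof}

\section{Concluding remarks}\label{sec.end}

Estimate~\eqref{eq.R} shows that $\pr(L_2\ge t)=O(d^{t-1}(2q^t)^d)$ for every fixed $t$. This contains the main conclusion of Section~4 of~\cite{MSW}, that for each $\gamma>0$ there is a constant $N$ with $\pr(L_2>N)=o(2^{-\gamma d})$. It can therefore replace that section in the proofs of the other results there. Those results, on Poisson approximation and on the position of the fragment in the cube, are not reproved here.

The proof of Lemma~\ref{lem.sum} works unchanged at $p=\frac12$. Taking $t=2$ shows that, with probability $1-O(d2^{-d})$, the fragment of $Q_{1/2}$ consists only of isolated vertices. This is the main step in the theorem of Erd\H{o}s and Spencer.

\end{document}
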